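# Spectral R-matrices by evaluation at the unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latyntsev's main theorem says that the modules over a factorisation bialgebra admit a braiding exactly when the bialgebra has a spectral $R$-matrix. We give a proof consisting of one Yoneda-type lemma and three one-line computations. It treats both implications at once and yields a bijection. The printed statement omits two compatibilities with the ambient category. We state them, show that they are automatic for quasicoherent sheaves with the pointwise product, and show that the theorem is false if either is dropped.

## 1. Known results and what is new

The main theorem of [1], Theorem 2.4.2, reads:

> Let $A$ be a factorisation bialgebra in a strong classical braided factorisation category $\mathcal E$ over a strong braided factorisation space $Y$. Then $A\text{-FactMod}$ has a strong braiding if and only if $A$ has a spectral $R$-matrix.

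**Previous work.** For vector spaces this is the classical correspondence between Drinfeld's $R$-matrices [2] and the braidings of Joyal and Street [3]. It is proved by evaluating the braiding at $1\otimes1$ [4, Ch. XIII]. Majid [5] and Bruguières–Virelizier [6] treat more general ambient categories, with modified notions of $R$-matrix.

The only proof of the factorisation statement that I know is that of [1]; I could not search the later literature. It constructs the product of modules through a sequence of pullback diagrams, writes down the two classical constructions, and asserts that the axioms correspond. The classical verification cannot simply be copied. A factorisation module need not have enough elements, and the usual substitute, the free module $A\otimes M$, lives on a correspondence rather than on $Y$.

**What is new.** We regard the action as a *binary map* $(A,M)\to M$, in the sense of Lambek's multicategories [7]. The product of modules then becomes restriction along $\Delta$, and evaluation at $1$ works with no pushforwards, free modules or generators. No result of [1] is used. The proof gives a bijection rather than an equivalence of existence statements, and it also covers lax and symmetric braidings.

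**Departures from the printed statement.** Read literally, both implications are false, already for $Y=\mathrm{pt}$ (§4). I therefore prove the theorem with two compatibilities made explicit:

- **(T)** The braiding of $\mathcal E$ respects the action of $A$.
- **(L)** Braidings of the module category are understood to be $\mathcal E$-linear.

The idea of restricting to linear transformations comes from reconstruction theory, notably Pareigis [8]. I also correct one misprinted hexagon relation and spell out what a braiding of $A\text{-FactMod}$ means.

## 2. The definitions, written with variables

### Multimaps

Let $(\mathcal F,\otimes)$ be a classical factorisation category over a factorisation space $S$. Write $S^k\leftarrow S_{[k]}\xrightarrow{p_k}S$ for the $k$-fold product correspondence, with $S_{[0]}$ the unit. A *$k$-ary map* of sections $(X_1,\dots,X_k)\to X$ is a morphism
$$X_1\otimes\dots\otimes X_k\to p_k^*X\quad\text{over }S_{[k]}.$$
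Associativity gives
$$S_{[k_1+\dots+k_n]}\simeq(S_{[k_1]}\times\dots\times S_{[k_n]})\times_{S^n}S_{[n]}.\tag{1}$$
So we can substitute $k_i$-ary maps $f_i$ into an $n$-ary map $f$: pull back to this space and form $f\circ(f_1\otimes\dots\otimes f_n)$. Substitution is associative because $\otimes$ is. The $0$-ary maps to $X$ are called its *elements*. They form the space $\Gamma(S,X)$ of [1, §1.1].

A factorisation algebra $A$ and a module $M$ are given by binary maps and an element $1$ satisfying
$$(aa')a''=a(a'a''),\qquad 1a=a=a1,\qquad (aa')m=a(a'm),\qquad 1m=m.$$
Such formulas denote **equalities of multimaps**. Each variable occurs once on each side and in the same order, so no symmetry of $\otimes$ is used. Replacing a variable by an element is a case of substitution.

A map $S\to S'$ is *multiplicative* if it comes with maps $S_{[k]}\to S'_{[k]}$ compatible with the legs and with (1). Pullback along it preserves multimaps and substitution.

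### The second product

A braided factorisation category $(Y,\mathcal E)$ has two products. We write $\otimes$ for the first and $\odot$ for the second, called $\otimes'$ in [1]. Let $Y^2\leftarrow Z\to Y$ be the correspondence of $\odot$.

Compatibility of the products means that $\odot$ and its associator are $\otimes$-monoidal. Thus we have interchange maps
$$\gamma_k:\ Z_{[k]}:=(Y_{[k]})^2\times_{Y^2}Z\longrightarrow Z^k\times_{Y^k}Y_{[k]},$$
$$\xi_k:\ \bigotimes_i(X_i\odot X_i')\longrightarrow\Big(\bigotimes_iX_i\Big)\odot\Big(\bigotimes_iX'_i\Big)\quad\text{over }Z_{[k]},$$
compatible with (1). For $\xi$ this says $\xi_{k_1+\dots+k_n}=\xi_n\circ(\xi_{k_1}\otimes\dots\otimes\xi_{k_n})$. The $Z_{[k]}$ make $Z$ a factorisation space, since (1) for $Z$ is a base change of (1) for $Y^2$. The three maps $Z\to Y$ are multiplicative by construction.

In the *strong* case, $\gamma$ and $\xi$ are invertible and the two units agree. Our proof needs neither fact. It therefore also covers the *pointwise case* of [1, §§2.5, 3.1], where $Y_{[k]}=Y$ for all $k$.

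A *point* of $Y$ or $Z$ will mean a multiplicative map into it. In the pointwise case we take all maps from prestacks, with their diagonal structure. Let $\mathcal E_y$ denote the sections of $y^*\mathcal E$. A point $c$ of $Z$ over $(y_1,y_2)$ and $y$ gives a functor
$$\odot_c:\mathcal E_{y_1}\times\mathcal E_{y_2}\to\mathcal E_y.$$
For $k$-ary maps $f,g$, define $f\odot g$ by applying this product to $(f,g)$ and precomposing with $\xi_k$. Naturality of $\xi_n$ and the formula for $\xi_{k_1+\dots+k_n}$ give
$$(f\odot g)(f_1\odot g_1,\dots,f_n\odot g_n)=f(f_1,\dots,f_n)\odot g(g_1,\dots,g_n).\tag{F}$$
In words, *the $\odot$-product of two identities of the same shape is again an identity.*

Finally, $Z$ has a swap automorphism $c\mapsto\bar c$, and $\mathcal E$ has natural isomorphisms $\sigma:X\odot_cX'\to X'\odot_{\bar c}X$ with
$$\sigma_{X\odot X',X''}=\sigma_{12}\sigma_{23},\qquad \sigma_{X,X'\odot X''}=\sigma_{23}\sigma_{12}.\tag{H}$$
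Here $\sigma_{12}=\sigma\odot\mathrm{id}$ and $\sigma_{23}=\mathrm{id}\odot\sigma$. Formulas with three factors are read at points of the triple correspondence $Z\times_YZ$. We omit associators, pullbacks and usually the subscript $c$.

### Braidings and R-matrices

Let $A$ be an algebra and let $M,N$ be modules. By (F), $A\odot A$ is an algebra and $M\odot N$ is a module over it. A *factorisation bialgebra* is an algebra $A$ with a coassociative, counital algebra map $\Delta:A\to A\odot A$ over $Z$.

The category $A\text{-FactMod}$ assigns to a point $y$ the $y^*A$-modules in $\mathcal E_y$. Its product is $M\odot N$, with $A$ acting through $\Delta$. This is how the category and its pullbacks are used in [1, §2.3].

A *family* is a collection of morphisms in $\mathcal E$, indexed by points $c$ and modules $M,N$, natural in $M,N$ and compatible with pullback and isomorphism of points. A *lax braiding* is a family
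$$\beta:M\odot_cN\to N\odot_{\bar c}M$$
of $A$-linear maps satisfying (H). It is *strong* if it is invertible.

For this definition to make sense, the source and target must be modules over the same algebra. We therefore take it as part of the setting that the swap of $Z$, with its coherence data, is multiplicative. This is automatic for commutative $Y$ and in the pointwise case.

A *lax spectral $R$-matrix* is an element $R$ of $A\odot A$ over $Z$ such that
$$\Delta(a)\,R=R\,\sigma(\Delta a),\tag{R1}$$
$$(\mathrm{id}\odot\Delta)R=R_{12}R_{13},\tag{R2}$$
$$(\Delta\odot\mathrm{id})R=R_{23}R_{13}.\tag{R3}$$
A *spectral $R$-matrix* is an invertible one. Here $R_{12}=R\odot1$ and $R_{23}=1\odot R$. The element $R_{13}$ is obtained by braiding the factor $1$ into the middle: it is $\sigma_{12}(R_{23})$ in (R2) and $\sigma_{23}(R_{12})$ in (R3).

These are the relations of [1, Definition 2.4.1], except that (R3) is misprinted there with right side $R_{12}R_{23}$. For an ordinary bialgebra, applying the counit to the third factor of the two printed hexagon relations would force $R=1$.

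### The two compatibilities

Call $A$ *transparent* if, for all modules $M,N$,
$$\sigma(bv)=\sigma(b)\,\sigma(v)\tag{T}$$
as binary maps $(A\odot A,\,M\odot N)\to N\odot M$.

Call a family of endomorphisms $\rho$ of $M\odot N$ *$\mathcal E$-linear* if it is also natural for module maps with a parameter. That is,
$$\rho\big((f\odot g)(v,x)\big)=(f\odot g)(\rho(v),x)\tag{L}$$
whenever $f:(M,X)\to M'$ and $g:(N,X')\to N'$ are $A$-linear in the first variable, with $X,X'$ arbitrary sections. For $Y=\mathrm{pt}$ this is the usual compatibility with the action of $\mathcal E$ on $A$-modules. A braiding $\beta$ is *$\mathcal E$-linear* if $\beta\sigma^{-1}$ is.

## 3. The theorem and its proof

**Theorem.** *Let $A$ be a transparent factorisation bialgebra in a classical braided factorisation category $(Y,\mathcal E)$. The formulas*
$$\beta(v)=R\,\sigma(v),\qquad R=\beta_{A,A}(1)$$
*are mutually inverse bijections between spectral $R$-matrices and $\mathcal E$-linear strong braidings of $A\text{-FactMod}$. The same holds for the lax notions. If $\sigma$ is a symmetry, then $\beta$ is a symmetry if and only if $R\,\sigma(R)=1$.*

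**Lemma.** *For any algebra $A$, the $\mathcal E$-linear families $\rho$ are exactly the families $v\mapsto Rv$, for a unique element $R$ of $A\odot A$ over $Z$. Moreover, $\rho$ is invertible if and only if $R$ is.*

*Proof.* The actions $(A,M)\to M$ and $(A,N)\to N$ are $A$-linear in the first variable. For these maps, (L) reads $\rho(bv)=\rho(b)v$. Setting $b=1$ gives
$$\rho(v)=\rho_{A,A}(1)\,v.$$
At each point $c$, the element $\rho_{A,A}(1)$ is the pullback of its value $R$ at the point $\mathrm{id}_Z$.

Conversely, suppose $f,g$ are $A$-linear in the first variable. By (F), $f\odot g$ is $(A\odot A)$-linear in the first variable, so it commutes with multiplication by any $R$. For unary $f,g$ this is naturality, and for binary $f,g$ it is (L). Uniqueness follows from $R1=R$.

If $\rho$ is invertible, its inverse satisfies (L) and so is multiplication by some $R'$. Evaluating at $1$ gives $RR'=R'R=1$. The converse is clear. ∎

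*Proof of the theorem.* By (T) with $M=N=A$, the isomorphism $\sigma_{A,A}$ preserves products, so $\sigma(1)=1$. By the lemma, the two formulas therefore match elements $R$ bijectively with families $\beta$ for which $\beta\sigma^{-1}$ is $\mathcal E$-linear. They also match invertible elements with invertible families. It remains to compare the axioms.

By (F), we have $\beta_{12}=R_{12}\sigma_{12}$ and $\beta_{23}=R_{23}\sigma_{23}$, and both $\sigma_{12}$ and $\sigma_{23}$ satisfy (T) and preserve $1$. Let $v$ and $w$ be variables in $M\odot N$ and $M\odot N\odot P$. The two sides of $A$-linearity and of the two hexagons are
$$
\begin{aligned}
\Delta(a)\beta(v)&=\big[\Delta(a)R\big]\,\sigma v,
&\beta(\Delta(a)v)&=\big[R\,\sigma(\Delta a)\big]\,\sigma v,\\
\beta_{M\odot N,P}(w)&=\big[(\mathrm{id}\odot\Delta)R\big]\,\sigma_{12}\sigma_{23}w,
&\beta_{12}\beta_{23}(w)&=\big[R_{12}\,\sigma_{12}(R_{23})\big]\,\sigma_{12}\sigma_{23}w,\\
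\beta_{M,N\odot P}(w)&=\big[(\Delta\odot\mathrm{id})R\big]\,\sigma_{23}\sigma_{12}w,\quad
&\beta_{23}\beta_{12}(w)&=\big[R_{23}\,\sigma_{23}(R_{12})\big]\,\sigma_{23}\sigma_{12}w.
\end{aligned}
$$
The left column uses (H) for $\sigma$ and the fact that $A$ acts on a product through $\Delta$. The right column uses (T).

In each row, the two sides agree for all modules if and only if the bracketed coefficients agree. For "only if", take every module to be $A$ and substitute $1$ for $v$ or $w$. The three equalities of coefficients are exactly (R1), (R2) and (R3).

Finally, $\beta^2(v)=R\,\sigma(R)\,\sigma^2(v)$ by (T), and the last assertion follows in the same way. ∎

## 4. The role of the two compatibilities

### When they are automatic

**Corollary.** *Let $\mathcal E=\mathrm{QCoh}_Y$, with $\otimes$ pointwise, over any braided factorisation space $Y$. For every factorisation bialgebra $A$, strong braidings of $A\text{-FactMod}$ correspond bijectively to spectral $R$-matrices.*

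This includes ordinary bialgebras, the chiral Ran space of [1, §3.1], and D-modules on it, by taking $Y=\mathrm{Ran}(X_{dR})$.

*Proof.* We may check (T) and (L) on affine test schemes $\operatorname{Spec}K$. There, multimaps are $K$-multilinear maps, $\odot$ is $\otimes_K$, and $\sigma$ is the flip. So (T) holds. For $x\in X$ and $x'\in X'$, the maps $f(-,x)$ and $g(-,x')$ are module maps, so naturality gives (L) at $x\otimes x'$. These tensors span $X\otimes_KX'$. ∎

In the strong case, the two products are identified and $\xi_2=\mathrm{id}\otimes\sigma\otimes\mathrm{id}$. Expanding $\sigma_{A\otimes M,A\otimes N}$ by (H) gives
$$\text{left side of (T)}=(\text{right side of (T)})\circ(\mathrm{id}\otimes\sigma_{M,A}\sigma_{A,M}\otimes\mathrm{id}).\tag{2}$$
Hence (T) also holds for every $A$ in a symmetric factorisation category.

### Neither can be dropped

Take $Y=\mathrm{pt}$, so that $\mathcal E$ is an ordinary braided category, and work over $\mathbb C$. Let $G$ be a finite group containing elements $s,t$ with $st\ne ts$.

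Let $\mathcal D$ be the category of $G$-graded representations $M=\bigoplus_g M_g$ with $xM_g=M_{xgx^{-1}}$. These are the modules over the Drinfeld double of $G$. The category $\mathcal D$ has the standard braiding
$$m\otimes n\mapsto gn\otimes m\qquad(m\in M_g).$$

**Example 1: without (L), "only if" fails.** Let $\mathcal E=\operatorname{Rep}G$ with the flip. Let $A$ be the bialgebra of functions on $G$, with the conjugation action. It is transparent because $\mathcal E$ is symmetric. Its monoidal category of modules in $\mathcal E$ is $\mathcal D$, which is braided.

However, $A\otimes A$ is commutative. So (R1) with $R$ invertible would give $\Delta=\sigma\Delta$, contradicting $st\neq ts$. Thus $A$ has no $R$-matrix.

**Example 2: without (T), "if" fails.** Let $\mathcal E=\mathcal D$. Let $H$ be the additive group $\mathbb F_2[G]\oplus\mathbb F_2[G]$, with $G$ acting by left translation. Let $A$ be the functions on $H$, placed in the identity degree. Then $\sigma_{A,X}$ is the flip for every $X$. So $A$ is a cocommutative bialgebra in $\mathcal E$, and $R=1$ is an $R$-matrix.

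The $A$-modules are the $G$-equivariant $(H\times G)$-graded vector spaces. Under tensor product, degrees multiply in the direct product $H\times G$. Fix a basis vector $u\in G\subset\mathbb F_2[G]$, and let $M$ and $N$ be spanned by the $G$-orbits of $((u,0),s)$ and $((0,u),t)$, with their tautological gradings.

Since $u$ has trivial stabiliser, the part of $M\otimes N$ of $H$-degree $(u,u)$ is a line of $G$-degree $st$. In $N\otimes M$ it is a line of $G$-degree $ts$. Hence $M\otimes N\not\cong N\otimes M$, and no braiding exists.

Neither example depends on the misprint in (R3).

### They are the conditions the formula requires

By the lemma, (L) holds exactly for braidings of the form $R\sigma$, so it excludes no braiding that comes from an $R$-matrix. Over a point, (T) is then forced.

**Proposition.** *Let $A$ be a bialgebra in a braided category $\mathcal E$. If its modules admit an $\mathcal E$-linear strong braiding $\beta$, then $A$ is transparent.*

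*Proof.* By the lemma, $\beta=R\sigma$. Every strong braiding is the identity when one argument is the unit object [3], so $(\mathrm{id}\otimes\epsilon)R=1$. Give any object $X$ the trivial action through $\epsilon$. Then $\beta_{X,A}=\sigma_{X,A}$.

The $A$-linearity of this map is an equality of maps $A\otimes X\otimes A\to A\otimes X$. Inserting $1$ in the last factor gives $\sigma_{X,A}\sigma_{A,X}=\mathrm{id}$. Now (2) gives (T). ∎
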